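\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\Fr{Fra\"{\i}ss\'e}
\def\K{\mathscr{K}}
\def\P{\mathscr{P}}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Emb{Emb}
\DeclareMathOperator\EEmb{EEmb}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\tp{top}

\title{A covering theorem for automorphism groups and\\ endomorphism monoids of ultrahomogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterise the structures that are interpretable in an ultrahomogeneous structure with a finite relational signature. They are exactly those whose orbits, on tuples of all lengths, are determined by one finite colouring of $k$-tuples. The colouring need not be definable or invariant. Every such structure is a quotient of an ultrahomogeneous structure with a finite relational signature, to which all of its automorphisms and elementary self-embeddings lift. It follows, with no Ramsey-theoretic hypothesis, that this class of structures is closed under model-complete cores and model companions. We also show that an ultrahomogeneous structure with a finite relational signature is interpretable in a finitely bounded one if and only if its age is definable in the logic SNP.

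\medskip
\noindent{\it Keywords:} \Fr\ limit; endomorphism monoid; interpretation; model-complete core

\medskip
\noindent{\it Mathematics subject classification:} Primary 03C15; Secondary 03C35, 08A35, 20B27, 20M20
\end{abstract}

\section*{Introduction}

A relational structure is \emph{ultrahomogeneous}, or briefly \emph{homogeneous}, if every isomorphism between finite substructures extends to an automorphism. By \Fr's theorem, the countable homogeneous structures correspond to the amalgamation classes of finite structures. Every countable $\omega$-categorical structure becomes homogeneous once all its definable relations are named. Homogeneity is therefore a real restriction only when the signature is finite, in which case we call the structure \emph{finitely homogeneous}. We refer to \cite{Mac11} for a survey.

How rich are the symmetries of a \Fr\ limit? Dolinka and Ma\v sulovi\'c \cite{DM} approached this question through embeddings. They used pushouts to extend the endomorphisms of a substructure coherently to the whole limit. Their method was developed into the theory of Kat\v etov functors \cite{KM}, and its limitations are studied in \cite{KS,SW}.

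This paper concerns the dual question: which groups and monoids are \emph{homomorphic images} of those of finitely homogeneous structures? For continuous homomorphisms this is closely tied to a basic problem of model theory \cite{AZ}: which structures are interpretable in finitely homogeneous ones?

Some necessary conditions are known. The number of orbits on $n$-tuples must be at most exponential in a polynomial in $n$, and by a theorem of Macpherson \cite{Mac91} no infinite group can be interpretable. Sufficient conditions have come from two sources. One is the homogenisation of classes with suitably regular obstructions, which goes back to Covington \cite{Cov}. The other is Ramsey theory. For instance, Mottet and Pinsker \cite{MP} proved that the reducts of finitely homogeneous \emph{Ramsey} structures are closed under taking model-complete cores, which are the smallest structures homomorphically equivalent to the given ones. Closure under cores matters in constraint satisfaction \cite{Bbook}, and it is delicate. Bodirsky, Bodor and Marimon \cite{BBM} recently showed that it fails for the structures interpretable in a pure set, and also for those interpretable in $(\mathbb Q,<)$.

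We give a necessary and sufficient condition. A structure $\Gamma$ is interdefinable with a finitely homogeneous one exactly when its orbits are determined by an \emph{invariant} finite colouring of $k$-tuples, for some $k$. Our main result, Theorem \ref{main}, says that deleting the word `invariant' gives exactly the interpretable structures. Moreover, the interpretation can be chosen so that $\Gamma$ is a quotient of a finitely homogeneous structure $M$ and $\Aut(\Gamma)$ is a quotient of $\Aut(M)$. The consequences include the following.
\begin{itemize}
\item The automorphism group of every reduct of a finitely homogeneous structure is a quotient of the automorphism group of a finitely homogeneous structure.
\item The structures interpretable in finitely homogeneous ones are closed under model-complete cores and model companions.
\item A structure without algebraicity that is interpretable in a finitely homogeneous structure is a reduct of one.
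\end{itemize}

The colouring condition is a parameter-free form of Walsberg's \emph{trace definability} \cite{W}, a weakening of interpretability in which the definability of the coding is given up. To our knowledge, it was not previously known that it implies interpretability.

The difficulty is that an arbitrary colouring has no reason to satisfy any amalgamation property, and without Ramsey theory there is no evident way to improve it. We avoid amalgamating the colourings at all. Instead, every pair of points carries its own colouring, the pairs are linearly ordered, and a finite set is read through the colouring carried by its largest pair. In an amalgam the new pairs are put on top and given a fresh colouring, which overrides the old ones on every set that meets both sides.

Section 1 sets up the notions, Section 2 contains the construction and the main theorem, and Section 3 gives the applications, including a version for finitely bounded structures.

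\section{Preliminaries: labellings, codes, covers}

All structures have countable domains and countable relational signatures. `Definable' means first-order definable without parameters. Finite structures count as $\omega$-categorical. We use \Fr's theorem and the Ryll-Nardzewski theorem freely \cite{H}. In particular, a relation on an $\omega$-categorical structure is definable if and only if it is invariant under automorphisms, and a finitely homogeneous structure is $\omega$-categorical and eliminates quantifiers.

A \emph{reduct} of $B$ is a structure on the same set whose relations are definable in $B$. Two structures are \emph{interdefinable} if each is a reduct of the other. A structure interdefinable with a finitely homogeneous one is \emph{finitely homogenisable}. We say that $\Gamma$ is \emph{interpretable} in $B$ if there are a definable set $D\subseteq B^d$ and a surjection $\iota:D\to\Gamma$ such that the preimages of equality and of all relations of $\Gamma$ are definable. Every automorphism of $B$ then induces an automorphism of $\Gamma$.

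Monoids of maps carry the topology of pointwise convergence. We write $\Emb(\Gamma)$ for the monoid of self-embeddings of $\Gamma$, and $\EEmb(\Gamma)$ for the monoid of elementary ones. If $\Gamma$ is $\omega$-categorical, then $\EEmb(\Gamma)$ consists of the maps that agree with an automorphism on each finite set.

Let $X$ be a finite set and $u,v:X\to\Gamma$. We write $u\equiv v$ if $v=gu$ for some $g\in\Aut(\Gamma)$. The same notation applies to tuples. A \emph{$k$-labelling} of $\Gamma$ is a map $\lambda$ from $\Gamma^k$ to a finite set such that, for all $n$ and all $\bar a,\bar b\in\Gamma^n$,
\begin{equation}\label{lab}
\Bigl(\lambda(a_{i_1},\dots,a_{i_k})=\lambda(b_{i_1},\dots,b_{i_k})\ \text{ for all }i_1,\dots,i_k\le n\Bigr)\ \Longrightarrow\ \bar a\equiv\bar b .
\end{equation}
The converse implication is not required. By adding a dummy variable if necessary, we always assume $k\ge2$. A structure with a labelling has finitely many orbits on $n$-tuples for each $n$, so it is $\omega$-categorical. By compactness, a labelling exists as soon as each finite subset of $\Gamma$ can be coloured in accordance with \eqref{lab}, using a fixed $k$ and a fixed finite set of colours.

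\begin{lemma}\label{trace}
Let $B$ be finitely homogeneous, with relations of arity at most $k$, where $k\ge2$. Let $J$ be a finite set on which $\Aut(B)$ acts trivially. Suppose that a map $s:\Gamma\to B^d\times J$ has the property that $\bar a\equiv\bar b$ whenever $s(\bar a)$ and $s(\bar b)$ lie in the same $\Aut(B)$-orbit. Then $\Gamma$ has a $k$-labelling.
\end{lemma}

\begin{proof}
Let $\lambda(a_1,\dots,a_k)$ record the $J$-components of $s(a_1),\dots,s(a_k)$, together with the atomic type of the $kd$-tuple formed by their $B$-components. An atomic formula involves at most $k$ variables. So under the premise of \eqref{lab}, the $B$-components of $s(\bar a)$ and $s(\bar b)$ have the same atomic type, and the $J$-components coincide. By homogeneity, $s(\bar a)$ and $s(\bar b)$ lie in the same orbit.
\end{proof}

Let $\Gamma$ and $B$ be $\omega$-categorical. We call $\Gamma$ a \emph{trace} of $B$ if there is a map $s:\Gamma\to B^d$ such that every definable relation of $\Gamma$ is the preimage under $s$ of a definable relation of $B$. Neither the image of $s$ nor any other feature of $s$ has to be definable. Equivalently, $\bar a\equiv\bar b$ whenever $s(\bar a)$ and $s(\bar b)$ lie in the same orbit. The notion in \cite{W} allows parameters, while ours does not.

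\begin{lemma}\label{hyper}
A structure with a $k$-labelling is a trace of the random $k$-uniform hypergraph $H_k$.
\end{lemma}

\begin{proof}
Let $\lambda:\Gamma^k\to C$ be the labelling. Form a hypergraph on $\Gamma\times\{1,\dots,k\}\times C$ whose edges are the sets $\{(a_1,1,c),\dots,(a_k,k,c)\}$ with $\lambda(a_1,\dots,a_k)=c$. Embed it in $H_k$, and let $s(a)$ list the vertices $(a,i,c)$ in a fixed order of the pairs $(i,c)$. The orbit of $s(\bar a)$ determines all values of $\lambda$ on $\bar a$, so \eqref{lab} applies.
\end{proof}

It will be convenient to allow several colourings of the same finite set. A \emph{code} for $\Gamma$ consists of a finite signature $\rho$ and a class $\P$ of pairs $(Y,v)$, where $Y$ is a non-empty finite $\rho$-structure and $v:Y\to\Gamma$ is a map, such that:
\begin{itemize}
\item[(C1)] $\P$ is closed under isomorphic copies, under restriction to non-empty subsets, and under replacing $v$ by any $v'\equiv v$;
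\item[(C2)] for every map $v$ from a non-empty finite set to $\Gamma$, there is a $\rho$-structure $Y$ on that set with $(Y,v)\in\P$;
\item[(C3)] if $(Y,v),(Y,v')\in\P$, then $v\equiv v'$.
\end{itemize}
The maps $v$ need not be injective, and no amalgamation property is assumed.

\begin{lemma}\label{code}
A structure with a $k$-labelling has a code whose relation symbols are $k$-ary.
\end{lemma}

\begin{proof}
Take a symbol $R_c$ for each colour $c$. Put $(Y,v)\in\P$ if there is $v'\equiv v$ such that, for all $c$ and all $\bar z\in Y^k$, the relation $R_c(\bar z)$ holds exactly when $\lambda(v'(\bar z))=c$. Conditions (C1) and (C2) are immediate, and (C3) is \eqref{lab}.
\end{proof}

Finally, a \emph{cover} of an $\omega$-categorical structure $\Gamma$ is a finitely homogeneous structure $M$ together with a surjection $\pi:M\to\Gamma$ such that:
\begin{itemize}
\item for every $h\in\Emb(M)$ there is a (necessarily unique) $\bar h\in\EEmb(\Gamma)$ with $\pi h=\bar h\pi$;
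\item the assignment $h\mapsto\bar h$ gives continuous open surjections
\[
\Emb(M)\to\EEmb(\Gamma)\quad\text{and}\quad\Aut(M)\to\Aut(\Gamma).
\]
\end{itemize}
These surjections are homomorphisms. The preimages under $\pi$ of equality and of the relations of $\Gamma$ are $\Aut(M)$-invariant, so $\pi$ is an interpretation. Since all automorphisms lift, $M$ induces no new definable relations on $\Gamma$. After adding inequality and the complements of the relations to the signature of $M$, we have $\End(M)=\Emb(M)$.

\section{A general covering theorem}

Fix a code $(\rho,\P)$ for an $\omega$-categorical structure $\Gamma$. Let $\sigma$ be the signature consisting of a $4$-ary symbol $\prec$ and, for each $r$-ary symbol $R\in\rho$, an $(r+2)$-ary symbol $R^*$. We read $\prec$ as a binary relation on ordered pairs.

Let $X$ be a finite $\sigma$-structure in which $\prec$ is a strict linear order on $X^2$. For a non-empty set $Y\subseteq X$, let $\tp(Y)$ be the largest element of $Y^2$. Let $Y^\star$ be the $\rho$-structure on $Y$ defined by
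\[
Y^\star\models R(\bar z)\quad\Longleftrightarrow\quad X\models R^*(\tp(Y),\bar z).
\]
It depends only on the substructure that $X$ induces on $Y$. We say that a map $u:X\to\Gamma$ \emph{realises} $X$ if
\[
(Y^\star,u|_Y)\in\P\quad\text{for every non-empty }Y\subseteq X.
\]
Let $\K$ be the class of all such structures $X$ that have a realisation, including the empty structure.

\begin{lemma}\label{unique}
Suppose that $u$ realises $X$. Then $u|_Y$ realises each substructure $Y$ of $X$, and a map $u':X\to\Gamma$ realises $X$ if and only if $u'\equiv u$. Every element of $\Gamma$ is the value of a realisation of some one-point structure.
\end{lemma}

\begin{proof}
The first claim holds by definition. The second follows from (C1), and from (C3) applied to $X^\star$. For the last claim, take a one-point $\rho$-structure given by (C2), and declare $R^*(x,x,\bar z)$ to be equivalent to $R(\bar z)$.
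\end{proof}

The next lemma is the key step. It says that every way of amalgamating inside $\Gamma$ is matched by an amalgam in $\K$.

\begin{lemma}\label{amalg}
Let $X_1,X_2\in\K$ induce the same structure on $X_0=X_1\cap X_2$. Let $u:X_1\cup X_2\to\Gamma$ be a map such that $u|_{X_i}$ realises $X_i$ for $i=1,2$. Then there is a $\sigma$-structure $X$ on $X_1\cup X_2$ that has $X_1$ and $X_2$ as substructures and is realised by $u$.
\end{lemma}

\begin{proof}
We may assume that $X_1\cup X_2$ is non-empty. By (C2), there is a $\rho$-structure $W$ on this set with $(W,u)\in\P$. Call a tuple \emph{mixed} if its entries lie neither all in $X_1$ nor all in $X_2$.

The linear orders on $X_1^2$ and $X_2^2$ agree on the intersection $X_0^2$, so they extend to a linear order on $X_1^2\cup X_2^2$. Place the mixed pairs above all of these, in any order. On tuples that are not mixed, define $R^*$ as in $X_1$ or $X_2$. For a mixed tuple $(x,y,\bar z)$, put
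\[
X\models R^*(x,y,\bar z)\quad\Longleftrightarrow\quad W\models R(\bar z).
\]
Then $X_1$ and $X_2$ are substructures of $X$.

Let $Y\subseteq X$ be non-empty. If $Y$ lies in $X_1$ or in $X_2$, then $(Y^\star,u|_Y)\in\P$ by hypothesis. Otherwise $Y^2$ contains a mixed pair, so $\tp(Y)$ is mixed. Hence every tuple $(\tp(Y),\bar z)$ is mixed, and $Y^\star$ is the substructure of $W$ on $Y$. Now (C1) gives $(Y^\star,u|_Y)\in\P$.
\end{proof}

\begin{proposition}\label{cover}
The class $\K$ is the age of a cover of $\Gamma$.
\end{proposition}

\begin{proof}
Consider the pairs $(X,u)$ in which $u$ realises $X$. Regard them as structures by adding a unary predicate $u^{-1}(a)$ for each $a\in\Gamma$. There are countably many of them up to isomorphism. Their class is closed under substructures by Lemma \ref{unique}. It has the amalgamation property by Lemma \ref{amalg}, and the case $X_0=\varnothing$ gives joint embedding.

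Let $(M,\pi)$ be its \Fr\ limit, where $M$ is a $\sigma$-structure and $\pi:M\to\Gamma$. Then $M$ has age $\K$, the map $\pi$ is onto, and $\pi|_A$ realises $A$ for every finite $A\subseteq M$. We also have the extension property:
\begin{itemize}
\item[(E)] if $A\subseteq M$ is finite, $X\in\K$ extends $A$, and $u$ is a realisation of $X$ extending $\pi|_A$, then there is an embedding $j:X\to M$ fixing $A$ pointwise with $\pi j=u$.
\end{itemize}

\emph{Claim.} Let $f:A\to A'$ be an isomorphism of finite substructures of $M$, and let $e\in\EEmb(\Gamma)$ satisfy $\pi f=e\pi|_A$. Then $f$ extends to some $h\in\Emb(M)$ with $\pi h=e\pi$. If $e$ is an automorphism, $h$ can be chosen to be an automorphism.

Let $x\in M\setminus A$ and $X=A\cup\{x\}$. Since $e\pi|_X\equiv\pi|_X$, the map $e\pi|_X$ realises $X$. Identify $A$ with $A'$ through $f$ and apply (E). This extends $f$ to an embedding $f':X\to M$ with $\pi f'=e\pi|_X$. Repeating the step along an enumeration of $M$ produces $h$. If $e$ is an automorphism, the same step applies to $f^{-1}$ and $e^{-1}$, and we go back and forth. This proves the claim.

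Now let $f:A\to A'$ be any isomorphism of finite substructures of $M$. Both $\pi|_A$ and $\pi f$ realise $A$. By Lemma \ref{unique}, $\pi f=e\pi|_A$ for some $e\in\Aut(\Gamma)$. By the claim, $f$ extends to an automorphism of $M$. Thus $M$ is homogeneous in the finite signature $\sigma$.

Next let $h\in\Emb(M)$. The same reasoning gives $\pi h|_A\equiv\pi|_A$ for every finite $A$. Taking $|A|\le2$, we see that $\pi h=\bar h\pi$ for a well-defined map $\bar h:\Gamma\to\Gamma$. Taking arbitrary $A$, we see that $\bar h\in\EEmb(\Gamma)$. The homomorphism $h\mapsto\bar h$ is continuous, because $\bar h(\pi(x))$ depends only on $h(x)$.

Finally, by the claim, this homomorphism maps the basic open set $\{h:h\supseteq f\}$ onto the open set $\{e:e\pi|_A=\pi f\}$. This holds both in the monoids and in the groups, so both maps are open. The case $f=\varnothing$ shows that both are surjective.
\end{proof}

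We can now state the main result.

\begin{theorem}\label{main}
For an $\omega$-categorical structure $\Gamma$, the following are equivalent.
\begin{itemize}
\item[(i)] $\Gamma$ has a $k$-labelling for some $k$.
\item[(ii)] $\Gamma$ is a trace of the random $k$-uniform hypergraph for some $k$.
\item[(iii)] $\Gamma$ is a trace of a finitely homogeneous structure.
\item[(iv)] $\Gamma$ is interpretable in a finitely homogeneous structure.
\item[(v)] $\Aut(\Gamma)$ is a continuous homomorphic image of the automorphism group of a finitely homogeneous structure.
\item[(vi)] $\Gamma$ has a cover.
\end{itemize}
If $\Gamma$ has a $k$-labelling, then it has a cover whose relations have arity at most $k+2$.
\end{theorem}

\begin{proof}
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i) follow from Lemmas \ref{hyper} and \ref{trace}. Lemma \ref{code} and Proposition \ref{cover} give (i)$\Rightarrow$(vi), together with the bound on the arity. Condition (vi) implies (iv) and (v).

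Assume (iv), with interpretation $\iota:D\to\Gamma$ in $B$. Choose $s:\Gamma\to D$ with $\iota s=\mathrm{id}$. An automorphism of $B$ taking $s(\bar a)$ to $s(\bar b)$ induces an automorphism of $\Gamma$ taking $\bar a$ to $\bar b$. So Lemma \ref{trace} gives (i).

Assume (v), and let $\varphi:\Aut(B)\to\Aut(\Gamma)$ be the homomorphism. Let $J\subseteq\Gamma$ be a finite set of orbit representatives. By continuity, there is a tuple $\bar m\in B^d$ whose stabiliser is mapped into the pointwise stabiliser of $J$. For $a\in\Gamma$ choose $j_a\in J$ and $h_a\in\Aut(B)$ with $\varphi(h_a)(j_a)=a$, and put $s(a)=(h_a\bar m,j_a)$.

Suppose $hh_a\bar m=h_b\bar m$ and $j_a=j_b$. Then $\varphi(h_b^{-1}hh_a)$ fixes $j_a$, so $\varphi(h)(a)=b$. Applying this to each coordinate of a tuple verifies the hypothesis of Lemma \ref{trace}, and (i) follows.
\end{proof}

\begin{remark}
Let $k\geq 2$ be least such that $\Gamma$ has a $k$-labelling. The proof shows that the least arity (taken to be at least $2$) of a finitely homogeneous structure interpreting $\Gamma$ lies between $k$ and $k+2$.
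\end{remark}

Recall that $\Gamma$ has \emph{no algebraicity} if, for every finite $F\subseteq\Gamma$, the pointwise stabiliser of $F$ has only infinite orbits outside $F$. In that case no quotient is needed.

\begin{theorem}\label{reduct}
A structure without algebraicity has a labelling if and only if it is a reduct of a finitely homogeneous structure.
\end{theorem}

\begin{proof}
One direction is contained in Theorem \ref{main}. For the other, fix a code for $\Gamma$, and let $\K'\subseteq\K$ consist of the structures whose realisations are injective. This class is closed under substructures.

Let $X_1,X_2\in\K'$ agree on $X_0=X_1\cap X_2$. By Lemma \ref{unique}, they have realisations $u_1,u_2$ that agree on $X_0$. Since $\Gamma$ has no algebraicity, some automorphism $g$ fixes $u_1(X_0)$ pointwise and moves $u_2(X_2\setminus X_0)$ off $u_1(X_1)$. This is the standard consequence of Neumann's separation lemma, see \cite{Cam}. The map $u_1\cup gu_2$ is injective, so Lemma \ref{amalg} gives an amalgam in $\K'$. Hence $\K'$ has a \Fr\ limit $M'$.

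The realisations of finite substructures of $M'$ form a back-and-forth system between $M'$ and $\Gamma$. Indeed, let $u$ realise $A\subseteq M'$.
\begin{itemize}
\item If $x\in M'\setminus A$, then by Lemma \ref{unique} some realisation of $A\cup\{x\}$ extends $u$.
\item If $a\in\Gamma\setminus u(A)$, apply Lemma \ref{amalg} to $A$ and a disjoint one-point structure realised by $a$. We obtain an extension $A\cup\{x\}\in\K'$ realised by $u\cup\{(x,a)\}$, and this extension embeds in $M'$ over $A$.
\end{itemize}
So there is a bijection $\pi:M'\to\Gamma$ all of whose finite restrictions are realisations. For $h\in\Aut(M')$ and finite $A\subseteq M'$ we have $\pi h|_A\equiv\pi|_A$. Therefore the preimage under $\pi$ of each relation of $\Gamma$ is invariant, and hence definable in $M'$.
\end{proof}

\section{Applications}

\subsection{The case of reducts and substructures}

A reduct of a finitely homogeneous structure need not be finitely homogenisable \cite{Th91}. Nevertheless, its group is always a quotient of a group of the original kind.

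\begin{corollary}
Let $B$ be finitely homogeneous, and let $G$ be a closed group with $\Aut(B)\le G\le\Sym(B)$. Then $G$ is a topological quotient of the automorphism group of a finitely homogeneous structure.
\end{corollary}

\begin{proof}
The group $G$ is the automorphism group of the reduct of $B$ formed by all $G$-orbits on tuples. Apply (iv)$\Rightarrow$(vi) of Theorem \ref{main}.
\end{proof}

Many properties of topological groups pass to quotients, among them the small index property, automatic continuity, the Bergman property, and having no infinite compact quotient. By Theorem \ref{main}, if such a property fails for the group of some structure with a labelling, then it fails for the group of a finitely homogeneous structure.

Unlike interpretations, labellings can simply be restricted to subsets.

\begin{corollary}
Let $\Gamma$ be interpretable in a finitely homogeneous structure, and let $\Delta$ be a homogeneous substructure of $\Gamma$. Then $\Delta$ has a cover.
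\end{corollary}

\begin{proof}
Restrict a labelling of $\Gamma$ to $\Delta$. Two tuples of $\Delta$ with the same labels lie in the same $\Aut(\Gamma)$-orbit, so they have the same atomic type. By homogeneity they lie in the same $\Aut(\Delta)$-orbit.
\end{proof}

Thomas \cite{Th98} proved that there is no binary homogeneous pseudoplane. By Theorem \ref{main}, asking whether a pseudoplane can be interpreted in a finitely homogeneous structure amounts to the following question, in which amalgamation no longer appears.

\begin{problem}
Is there a pseudoplane with a labelling?
\end{problem}

\subsection{The case of model-complete cores}

An $\omega$-categorical structure $C$ is \emph{model-complete} if $\Emb(C)=\EEmb(C)$. It is a \emph{model-complete core} if $\End(C)=\EEmb(C)$. We use two known results about an $\omega$-categorical structure $A$.
\begin{itemize}
\item There is a model-complete $\omega$-categorical structure $C$, unique up to isomorphism, such that $A$ and $C$ embed in each other \cite{Sar}. It is the \emph{model companion} of $A$.
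\item There is an $\omega$-categorical model-complete core $C$, unique up to isomorphism, with homomorphisms $A\to C$ and $C\to A$ \cite{B07}. We call it the \emph{core} of $A$. Its orbits on tuples are definable by primitive positive formulas.
\end{itemize}
The transfer of labellings in the next proof is elementary, and is in the spirit of the preservation results of \cite{BBM}. Theorem \ref{main} turns it into a statement about interpretations.

\begin{theorem}\label{cores}
Let $A$ be interpretable in a finitely homogeneous structure, and let $C$ be its core or its model companion.
\begin{itemize}
\item[(a)] $C$ has a cover. In particular, it is interpretable in a finitely homogeneous structure.
\item[(b)] If $C$ has no algebraicity, then it is a reduct of a finitely homogeneous structure.
\item[(c)] The reducts of finitely homogeneous structures that have no algebraicity form a class closed under model companions.
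\end{itemize}
\end{theorem}

\begin{proof}
Let $i:C\to A$ and $r:A\to C$ be homomorphisms if $C$ is the core, and embeddings if $C$ is the model companion. In both cases $rgi\in\EEmb(C)$ for all $g\in\Aut(A)$.

Let $\lambda$ be a labelling of $A$. Suppose that two tuples $\bar a,\bar b$ of $C$ have the same labels under $\lambda\circ i$. Then $i(\bar b)=gi(\bar a)$ for some $g\in\Aut(A)$, so
\[
\bar a\equiv rgi(\bar a)=ri(\bar b)\equiv\bar b .
\]
Thus $\lambda\circ i$ is a labelling of $C$. Parts (a) and (b) follow from Theorems \ref{main} and \ref{reduct}.

For (c), assume that $A$ has no algebraicity and that $C$ is its model companion. Let $F\subseteq C$ be finite and $a\notin F$. Choose $\alpha\in\Aut(C)$ agreeing with $ri$ on $F$. Choose $g_1,g_2,\ldots\in\Aut(A)$ fixing $i(F)$ pointwise, with the elements $g_ni(a)$ pairwise distinct. The elementary maps $\alpha^{-1}rg_ni$ fix $F$ pointwise and take distinct values at $a$. Hence $C$ has no algebraicity, and (b) applies.
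\end{proof}

Part (a) has a converse, which comes with an embedding of endomorphism monoids of the kind studied in \cite{DM}. The proof combines a cover with a routine padding of relations.

\begin{proposition}\label{retract}
Let $\Gamma$ have a labelling. Then there is a finitely homogenisable structure $A$ such that $\End(\Gamma)$ is, as a semigroup, a retract of $\End(A)$. If $\Gamma$ is a model-complete core, then the core of $A$ is an expansion of $\Gamma$ with the same endomorphisms.
\end{proposition}

\begin{proof}
Let $(M,\pi)$ be a cover of $\Gamma$. Let $N$ be the structure on $M\times\{0,1\}$ carrying the preimages of equality and of the relations of $M$ under the first projection, together with the predicate $P=M\times\{1\}$. A partial isomorphism of $N$ induces one of $M$ and preserves second coordinates, so $N$ is finitely homogeneous. Put $\theta(x,\varepsilon)=\pi(x)$.

Let $A$ have the same domain as $N$ and the following relations:
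\begin{itemize}
\item the preimages under $\theta$ of equality and of the relations of $\Gamma$;
\item for each relation $R$ of $N$, the relation $R^+=\{(\bar x,w):\bar x\in R\text{ or }w\in P\}$.
\end{itemize}
These are all definable in $N$. Conversely, $R(\bar x)$ is equivalent to $\forall w\,R^+(\bar x,w)$. Thus $A$ is interdefinable with $N$.

Choose $s:\Gamma\to P$ with $\theta s=\mathrm{id}$. Every endomorphism of $A$ induces an endomorphism of $\Gamma$ through $\theta$, which gives a homomorphism $\End(A)\to\End(\Gamma)$. For $f\in\End(\Gamma)$, the map $sf\theta$ is an endomorphism of $A$; it preserves each $R^+$ because its range lies in $P$. The assignment $f\mapsto sf\theta$ is a semigroup homomorphism, and it is a right inverse to the preceding one.

Finally, expand $\Gamma$ to the signature of $A$ by interpreting the symbol for the kernel of $\theta$ as equality and each $R^+$ as the full relation. This does not change $\End(\Gamma)$, and it makes $\theta$ and $s$ homomorphisms. The last assertion follows.
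\end{proof}

\begin{corollary}
An $\omega$-categorical structure is interdefinable with the core of a finitely homogenisable structure if and only if it satisfies the conditions of Theorem \ref{main}.
\end{corollary}

\begin{proof}
Necessity follows from Theorem \ref{cores}(a). For sufficiency, expand the structure by all its definable relations. The result is a model-complete core with a labelling, and Proposition \ref{retract} applies.
\end{proof}

\subsection{The case of finitely bounded structures}

A structure with a finite signature is \emph{finitely bounded} if its age is defined by finitely many forbidden finite substructures. Equivalently, there is an $m$ such that a finite structure belongs to the age whenever all its substructures with at most $m$ elements do. The reducts of finitely bounded homogeneous structures form the scope of the Bodirsky--Pinsker conjecture on constraint satisfaction, see \cite{Bbook}.

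Let $\tau$ be a finite signature. A class of finite $\tau$-structures is \emph{in SNP} if it consists of the $\tau$-parts of the finite models of a universal first-order sentence in some finite signature containing $\tau$. Equality is allowed in the sentence. We first record a standard observation.

\begin{lemma}\label{snp}
Let $A$ be a $\tau$-structure interpretable in a finitely bounded homogeneous structure $B$. Then the age of $A$ is in SNP, and so is the class of finite $\tau$-structures that have a homomorphism to $A$.
\end{lemma}

\begin{proof}
Let $\iota:D\to A$ be the interpretation, with $D\subseteq B^d$, and let $X$ be a finite $\tau$-structure. A map $w:X\to B^d$ is described, up to $\Aut(B)$, by the relations
\[
R_{i_1\dots i_r}(x_1,\dots,x_r)\quad\Longleftrightarrow\quad B\models R\bigl(w(x_1)_{i_1},\dots,w(x_r)_{i_r}\bigr),
\]
where $R$ is equality or a symbol of $B$.

A family of relations on $X$ arises in this way if and only if two conditions hold. First, the relations belonging to equality define an equivalence relation on $X\times\{1,\dots,d\}$ that is compatible with the other relations. Second, the quotient contains no forbidden substructure. Both conditions are universal.

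Since $B$ eliminates quantifiers, it is also a universal condition that $w(X)\subseteq D$ and that $\iota w$ is an embedding, or a homomorphism. Every map $X\to A$ has the form $\iota w$, so the lemma follows.
\end{proof}

In the next theorem, the sentence witnessing membership in SNP is arbitrary. Its own models need not form an amalgamation class.

\begin{theorem}\label{bounded}
For a homogeneous structure $\Gamma$ with a finite signature $\tau$, the following are equivalent.
\begin{itemize}
\item[(i)] The age of $\Gamma$ is in SNP.
\item[(ii)] $\Gamma$ is interpretable in a finitely bounded homogeneous structure.
\item[(iii)] $\Gamma$ has a finitely bounded cover.
\end{itemize}
If $\Gamma$ has no algebraicity, these conditions hold if and only if $\Gamma$ is a reduct of a finitely bounded homogeneous structure.
\end{theorem}

\begin{proof}
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{snp}. Assume (i), witnessed by a universal sentence $\Phi$.

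Let $\rho$ be the signature of $\Phi$ together with a new binary symbol $E$. Let $\Psi$ be the universal sentence saying that $E$ is an equivalence relation compatible with all other relations, and that $\Phi$ holds with $E$ in place of equality. Put $(Y,v)\in\P$ if $Y\models\Psi$, the relation $E$ is the kernel of $v$, and the $\tau$-relations of $Y$ are the preimages under $v$ of those of $\Gamma$.

This is a code. Condition (C1) is clear. For (C2), expand the image of $v$ to a model of $\Phi$ and take preimages. Condition (C3) follows from the homogeneity of $\Gamma$. Moreover, every non-empty finite model $Y$ of $\Psi$ occurs in some pair of $\P$, because the $\tau$-part of $Y/E$ embeds in $\Gamma$.

By Proposition \ref{cover}, it remains to show that the resulting class $\K$ is defined by finitely many forbidden substructures. Let $m\ge4$ bound the arities in $\rho$ and the number of variables in $\Psi$. Let $X$ be a non-empty finite $\sigma$-structure all of whose substructures with at most $m+2$ elements lie in $\K$. Since $m+2\ge6$, the relation $\prec$ linearly orders $X^2$.

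Take non-empty sets $Z\subseteq Y\subseteq X$ with $|Z|\le m$. Let $Z'$ consist of $Z$ and the entries of $\tp(Y)$. Then $Z'\in\K$ and $\tp(Z')=\tp(Y)$, so $(Z')^\star$ is the substructure of $Y^\star$ on $Z'$. This has two consequences.
\begin{itemize}
\item The substructure of $Y^\star$ on $Z$ satisfies $\Psi$. As $Z$ was arbitrary, $Y^\star\models\Psi$.
\item On $Z$, the structures $Y^\star$ and $Z^\star$ have the same relations from $\tau\cup\{E\}$. Indeed, in both cases these are the preimages under a realisation of $Z'$.
\end{itemize}
Apply the second statement both to $Y$ and to $X$. It follows that $Y^\star$ and $X^\star$ have the same relations from $\tau\cup\{E\}$ on $Y$.

Since $X^\star\models\Psi$, there is a map $u$ with $(X^\star,u)\in\P$. The facts just proved give $(Y^\star,u|_Y)\in\P$ for every non-empty $Y\subseteq X$. So $u$ realises $X$, and $X\in\K$. This proves (iii).

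For the last assertion, use the same code in the proof of Theorem \ref{reduct}. Injectivity of a realisation can be checked on two-element substructures, so the structure $M'$ constructed there is finitely bounded too.
\end{proof}

\begin{corollary}\label{bcore}
Let $A$ be interpretable in a finitely bounded homogeneous structure. If the core $C$ of $A$ is finitely homogenisable, then $C$ has a finitely bounded cover.
\end{corollary}

\begin{proof}
Choose $m\ge2$ so large that the structure $C^+$, whose relations are the orbits of $m$-tuples of $C$, is homogeneous and interdefinable with $C$. Choose a primitive positive definition in $C$ for each of these orbits. Let $A^+$ be the structure that the same formulas define in $A$. Homomorphisms preserve primitive positive formulas, so $A^+$ and $C^+$ are homomorphically equivalent.

A finite structure $X$ embeds in $C^+$ if and only if it has a homomorphism to $C^+$ and satisfies the following universal condition: each $m$-tuple of $X$ lies in exactly one relation, and has the same pattern of equalities as the tuples of the corresponding orbit. By Lemma \ref{snp} applied to $A^+$, the age of $C^+$ is in SNP. Theorem \ref{bounded} now gives a finitely bounded cover of $C^+$, which is also a cover of $C$.
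\end{proof}

Unlike Theorem \ref{cores}, Corollary \ref{bcore} needs a hypothesis on the core. Our argument uses it to compare the colourings carried by different pairs on subsets of bounded size, and we make no claim about finite boundedness without it.

The construction raises the arity by two, since an amalgam is only guaranteed to contain new \emph{pairs}. We do not know whether this loss is necessary.

\begin{problem}
Let $k\ge4$. Is every structure with a $k$-labelling interpretable in a finitely homogeneous structure whose relations have arity at most $k$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AZ} G. Ahlbrandt and M. Ziegler, Quasi finitely axiomatizable totally categorical theories, \emph{Ann. Pure Appl. Logic} \textbf{30} (1986), 63--82.

\bibitem{B07} M. Bodirsky, Cores of countably categorical structures, \emph{Log. Methods Comput. Sci.} \textbf{3} (2007), no.~1.

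\bibitem{Bbook} M. Bodirsky, \emph{Complexity of Infinite-Domain Constraint Satisfaction}, Cambridge University Press, 2021.

\bibitem{BBM} M. Bodirsky, B. Bodor and P. Marimon, Taking model-complete cores, arXiv:2512.21278.

\bibitem{Cam} P. J. Cameron, \emph{Oligomorphic Permutation Groups}, Cambridge University Press, 1990.

\bibitem{Cov} J. Covington, Homogenizable relational structures, \emph{Illinois J. Math.} \textbf{34} (1990), 731--743.

\bibitem{DM} I. Dolinka and D. Ma\v sulovi\'c, A universality result for endomorphism monoids of some ultrahomogeneous structures, \emph{Proc. Edinb. Math. Soc.} \textbf{55} (2012), 635--656.

\bibitem{H} W. Hodges, \emph{A Shorter Model Theory}, Cambridge University Press, 1997.

\bibitem{KM} W. Kubi\'s and D. Ma\v sulovi\'c, Kat\v etov functors, \emph{Appl. Categ. Structures} \textbf{25} (2017), 569--602.

\bibitem{KS} W. Kubi\'s and S. Shelah, Homogeneous structures with nonuniversal automorphism groups, \emph{J. Symb. Log.} \textbf{85} (2020), 817--827.

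\bibitem{Mac91} D. Macpherson, Interpreting groups in $\omega$-categorical structures, \emph{J. Symb. Log.} \textbf{56} (1991), 1317--1324.

\bibitem{Mac11} D. Macpherson, A survey of homogeneous structures, \emph{Discrete Math.} \textbf{311} (2011), 1599--1634.

\bibitem{MP} A. Mottet and M. Pinsker, Cores over Ramsey structures, \emph{J. Symb. Log.} \textbf{86} (2021), 352--361.

\bibitem{Sar} D. Saracino, Model companions for $\aleph_0$-categorical theories, \emph{Proc. Amer. Math. Soc.} \textbf{39} (1973), 591--598.

\bibitem{SW} R. Sullivan and J. Winkel, An unusual example of a universal automorphism group, arXiv:2604.20501.

\bibitem{Th91} S. Thomas, Reducts of the random graph, \emph{J. Symb. Log.} \textbf{56} (1991), 176--181.

\bibitem{Th98} S. Thomas, The nonexistence of a binary homogeneous pseudoplane, \emph{Math. Log. Q.} \textbf{44} (1998), 135--137.

\bibitem{W} E. Walsberg, Notes on trace equivalence, arXiv:2101.12194.

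\end{thebibliography}
\end{document}
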